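# Relaxation Threshold and High Frequency Cascade for the Vlasov-Maxwell-Boltzmann System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long time behavior of large solutions to the two-species Vlasov-Maxwell-Boltzmann system for hard spheres on the torus. It is governed by the total momentum $P$ and the total mass $m$, the speed of light being one. Every limit point of every global classical solution is shown to be a travelling Maxwellian, which may carry undamped light waves or charged filaments. For $|P|\le m$, solutions whose energy does not escape to infinite frequency or velocity relax to the global Maxwellian. For $|P|>m$, relaxation fails and energy is driven to high frequencies. Arbitrarily near a Maxwellian drifting at the speed of light there are open sets of data for which the field of any global solution stays small in $L^2$, while its $H^s$ norm, $s>3/2$, eventually remains above any prescribed bound. In the two-dimensional transverse class, a generic smooth datum with $|P|>m$ has no uniformly smooth global solution.

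**Contents.** 1. Introduction. 2. Main results. 3. Limit states. 4. The cascade. 5. Convergence rates. 6. Generic unboundedness.

## 1 Introduction

A dilute plasma of two species with opposite charges is described by the Vlasov-Maxwell-Boltzmann (VMB) system

$$
\begin{cases}
\mathcal T_\pm F_\pm:=\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
\partial_tE=\nabla\times B-J,\quad \partial_tB=-\nabla\times E,\quad \nabla\cdot E=\rho,\quad \nabla\cdot B=0,
\end{cases}\tag{1.1}
$$

where $(\rho,J)=\int(1,v)(F_+-F_-)\,dv$. The hard sphere collision operator is

$$
Q(F,G)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,\big(F(v')G(v_*')-F(v)G(v_*)\big)\,d\omega\,dv_*,
$$

with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. Its gain part is denoted by $Q^+$.

The dynamics near a Maxwellian at rest is well understood. Global solutions were constructed by Guo [16] and Strain [24], and decay rates were obtained in [13, 25]. Li, Yang and Zhong [20] determined the spectrum of the linearized system and deduced optimal rates. They found that a light wave of high frequency $\xi$ is damped only at a rate of order $|\xi|^{-1}$.

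Much less is known far from equilibrium. For the Boltzmann equation, limit points of large solutions were identified by Desvillettes [8] and Lions [22]. Desvillettes and Villani [10] proved that uniformly smooth solutions with a Gaussian lower bound relax faster than any power of time. Counterparts for the Vlasov-Poisson-Boltzmann system are in [9, 21]. For VMB, Hu and Wang [18] obtained local Maxwellian limits of renormalized solutions along subsequences, and expected them to be global Maxwellians in a periodic box. Global smooth solvability cannot be presumed: without collisions, finite time blow-up has recently been announced [26].

This leaves a basic question: does the H-theorem bring a large solution of (1.1) to equilibrium? We show that the answer changes at $|P|=m$. The mechanism is as follows. A light wave with energy $w$ and direction $\ell$ carries momentum $w\ell$. A gas with drift $u$ that emits it gains, to first order, the heat $w(u\cdot\ell-1)$. If $|u|>1$, emission inside the Cherenkov cone $u\cdot\ell>1$ therefore increases the entropy, and the weak damping of [20] becomes an amplification. As $|u|$ decreases to one the cone narrows, and for a typical direction it contains only lattice points of high frequency.

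Instability caused by dissipation in the presence of negative energy modes is classical [19]. Our concern is its nonlinear outcome. The cascade we obtain is analogous to that of [7] for the Schrödinger equation, but it is forced by the H-theorem, holds on open sets, and is permanent. The proofs also use the square root linearization of the entropy production [14], the Łojasiewicz-Simon method [23], Caflisch's decomposition [5, 15], and a category argument in the spirit of [17].

Section 2 states the results. Section 3 classifies the limit states, and Section 4 establishes the cascade. Section 5 gives convergence rates for uniformly smooth solutions, which are used in Section 6 to prove generic unboundedness.

## 2 Main results

**Notations.** The torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ is given measure one, and we always assume $\int B\,dx=0$. Write $U=(F_+,F_-,E,B)$, $G=F_++F_-$, and

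$$
W=\tfrac12\int(|E|^2+|B|^2)\,dx,\qquad \Pi=\int E\times B\,dx,\qquad |\Pi|\le W.
$$

The conserved quantities are

$$
m=\iint G>0,\qquad P=\iint vG+\Pi,\qquad \mathcal E=\tfrac12\iint|v|^2G+W .
$$

By Gauss's law each species has mass $m/2$. Set $\mathcal M_{u,T}=(2\pi T)^{-3/2}e^{-|v-u|^2/2T}$ and

$$
u_0=P/m,\qquad T_0=(2\mathcal E-m|u_0|^2)/(3m),\qquad M_0=\tfrac m2\mathcal M_{u_0,T_0}\quad(\text{if }T_0>0).
$$

We use the norms

$$
\|U\|_k=\sum_{|\alpha|\le k}\Big(\sum_\pm\|\langle v\rangle^k\partial_{x,v}^\alpha F_\pm\|_{L^\infty}+\|\partial_x^\alpha(E,B)\|_{L^\infty}\Big).
$$

The space $\mathcal X$ of data consists of all $U$ with $F_\pm\ge0$, $m>0$ and every $\|U\|_k$ finite that satisfy the constraints. It carries the topology of these norms. A *global solution* has $F_\pm\ge0$ and $\|U(t)\|_{k_0}$ locally bounded on $[0,\infty)$, where $k_0$ is an absolute constant fixed in Lemma 6.1. Such solutions are unique (Section 6.1).

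With $H(U)=\sum_\pm\iint F_\pm\log F_\pm$, the H-theorem gives

$$
H(U(t))+\int_s^t\!\!\int_{\mathbb T^3}\mathsf d\le H(U(s)),\qquad
\mathsf d=\sum_{i,j=\pm}\iiint|(v-v_*)\cdot\omega|\Big(\sqrt{F_i'F_{j*}'}-\sqrt{F_iF_{j*}}\Big)^2 d\omega\,dv_*dv. \tag{2.1}
$$

We abbreviate $H(M,M,0,0)$ to $H(M)$.

### 2.1 Limit states and relaxation

A *travelling state* is a state $F_\pm=\bar n\,e^{\pm\phi(x)/T}\mathcal M_{u,T}(v)$, with constants $\bar n,T>0$ and $u\in\mathbb R^3$, such that $F_\pm\in L^1$, $\phi\in H^1$, $E,B\in L^2$, and

$$
E+u\times B=\nabla\phi,\quad \nabla\times B+u\cdot\nabla E=\rho u,\quad \nabla\cdot E=\rho=2\bar n\sinh(\phi/T),\quad\nabla\cdot B=0. \tag{2.2}
$$

Then $U(x-ut,v)$ solves (1.1). Besides the global Maxwellians there are, for example, the following.

* *Light waves.* Take $u=e_1$, $\phi=0$, any $B=B(x_1)\perp e_1$ of mean zero, and $E=-u\times B$.
* *Filaments* of Bennett type [3]. Take $u\parallel e_3$ with $|u|>1$, a periodic solution $\phi(x_1)$ of $-\phi''=(|u|^2-1)\rho$, and $E=\nabla\phi/(1-|u|^2)$, $B=u\times E$.

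The first theorem requires neither smallness nor any bound uniform in time.

**Theorem 2.1.** *Let $U$ be a global solution and $t_n\to\infty$. Along a subsequence, $F_\pm(t_n)$ converges in $L^1(\langle v\rangle dxdv)$ and $(E,B)(t_n)$ converges weakly in $L^2$, and the limit is a travelling state. It has mass $m$, energy at most $\mathcal E$, and $H\le H(U(0))$. If the field converges strongly, the limit has momentum $P$.*

**Theorem 2.2 (Relaxation).** *Let $U$ be a global solution with $|P|\le m$.*

1. *If $\{(E,B)(t)\}_{t\ge0}$ is precompact in $L^2$, then $(E,B)(t)\to0$ in $L^2$. If moreover $\sup_t\iint_{|v|>\Lambda}|v|^2G\to0$ as $\Lambda\to\infty$, then $F_\pm(t)\to M_0$ in $L^1$.*
2. *If $|P|<m$ and $\sup_t\|U(t)\|_k<\infty$ for all $k$, then $\|U(t)-(M_0,M_0,0,0)\|_k=O(t^{-N})$ for all $k$ and $N$.*

### 2.2 Supercritical momentum

**Theorem 2.3 (Failure of relaxation).** *Suppose $T_0>0$ and $\gamma:=H(M_0)-H(U(0))>0$. Then $|P|>m$, and a global solution satisfies, for all $t$,*

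$$
W(t)\ge\frac{\gamma T_0}{|u_0|-1},\qquad \Big|\frac1m\iint vG(t)-u_0\Big|\ge\frac{W(t)}{|P|}.
$$

*These data form an open set, whose closure contains every global Maxwellian with drift $|u|>1$.*

**Theorem 2.4 (Cascade).** *Let $s>3/2$ and $0<\alpha<s/3-1/2$. For almost every $\ell\in\mathbb S^2$ there are arbitrarily small $\sigma>0$ with the following property. The Maxwellian $F_\pm=\mathcal M_{(1+\sigma)\ell,1}$, $E=B=0$, lies in the closure of an open set $\mathcal O_\sigma\subset\mathcal X$ such that every global solution with data in $\mathcal O_\sigma$ satisfies*

$$
\sup_{t\ge0}\|(E,B)(t)\|_{L^2}\le C\sqrt\sigma,\qquad \liminf_{t\to\infty}\|(E,B)(t)\|_{H^s}\ge\sigma^{-\alpha}.
$$

*Here $C$ is an absolute constant.*

In particular, this happens in every neighborhood of every Maxwellian $\mathcal M_{u,1}$ with $|u|=1$, with initial fields as small as we please in $C^\infty$.

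Call $U$ *transverse* if it is independent of $x_3$ and

$$
F_-(x,v)=F_+(x,v_1,v_2,-v_3),\qquad E_1=E_2=B_3=0.
$$

This class is the fixed set of a group of symmetries of (1.1), so it is preserved by uniqueness. Transverse states have $\rho=0$.

**Theorem 2.5 (Generic unboundedness).** *There is an integer $k$ with the following property. Among the transverse data in $\mathcal X$ with $|P|>m$, those that have a global solution with $\sup_t\|U(t)\|_k<\infty$ form a meagre set. Its complement is a dense $G_\delta$.*

**Remark 2.6.** The condition $|P|>m$ is invariant under $(F_\pm,E,B)\mapsto(\varepsilon^2F_\pm,\varepsilon E,\varepsilon B)$. It holds, for instance, when a plane wave meets a sufficiently dilute plasma at rest. So Theorem 2.5 provides data arbitrarily near vacuum, as well as near any transverse Maxwellian with $|u|\ge1$, for which the uniform smoothness assumed in [10] is false.

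**Remark 2.7.** We do not prove global existence. In Theorems 2.4 and 2.5 the alternative to the stated growth is that no global classical solution exists, and we do not decide which occurs. Theorem 2.5 is proved only in the transverse class. The supercritical phenomena rely on Newtonian particles being able to outrun light, and we claim nothing of the kind for the relativistic system.

## 3 Limit states

We use three known facts.

**(A)** [11, 12] Let $(\partial_t+v\cdot\nabla_x)f_n=h_n+\nabla_v\cdot h_n'$. Suppose that $f_n$ is bounded in $L^\infty$ and $h_n,h_n'$ in $L^1_{loc}$, or that all three are bounded in $L^2_{loc}$. Then $\int f_n\psi\,dv$ is precompact in $L^2_{loc}$ for each $\psi\in C_c^\infty$.

**(B)** [4] $\|Q^+(g,g)\|_{\dot H^1_v}\le C\|\langle v\rangle^2g\|_{L^2_v}^2$.

**(C)** [6] Nonnegative $F_\pm\in L^1(\langle v\rangle^2dv)$ with $\mathsf d=0$ have the form $n_\pm\mathcal M_{u,T}$, with common $u$ and $T$.

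Let $\mathcal A$ be the set of smooth functions $\beta$ on $[0,\infty)$ with $\beta'\in C_c^\infty(0,\infty)$. Put $U^n=U(t_n+\cdot)$.

### 3.1 Compactness

**Lemma 3.1.** *Along a subsequence, $F_\pm^n\to F_\pm$ in $L^1_{loc}(\mathbb R;L^1(\langle v\rangle dxdv))$ and $(E^n,B^n)\rightharpoonup(E,B)$. The limit solves Maxwell's equations, $F_\pm=n_\pm\mathcal M_{u,T}$ with measurable parameters, and*

$$
\mathcal T_\pm\beta(F_\pm)=0\qquad\text{for all }\beta\in\mathcal A. \tag{3.1}
$$

*Proof.* The conservation laws and (2.1) bound $\iint F^n_\pm(1+|v|^2+|\log F^n_\pm|)$ and $W^n$, and give $\mathsf d^n\to0$ in $L^1_{loc}$. Apply the identity $X-Y=(\sqrt X-\sqrt Y)^2+2\sqrt Y(\sqrt X-\sqrt Y)$ to the collision integrand. By the Cauchy-Schwarz inequality,

$$
\int_{|v|\le\Lambda}|\beta'(F^n_\pm)Q(F^n_\pm,G^n)|\,dv\le C\mathsf d^n+C\Big(\mathsf d^n\int\langle v\rangle G^n dv\Big)^{1/2}.
$$

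Hence

$$
\mathcal T^n_\pm\beta(F^n_\pm)\to0\quad\text{in }L^1_{loc}. \tag{3.2}
$$

By (A), the velocity averages of $\beta(F^n_\pm)$ are precompact.

Fix a species and set $g^n=e^{-|v|^2}\sqrt{F^n_\pm}$, with weak $L^2$ limit $g$. Approximate the square root by elements of $\mathcal A$ and use equi-integrability. This shows that $\int g^n\psi\,dv$ converges in $L^2_{loc}$ for every continuous $\psi$ of polynomial growth.

Since $|v|^2+|v_*|^2$ is a collision invariant, $\int|Q(g^n,g^n)|dv\le C\sqrt{\mathsf d^n}$. Write $Q(g^n,g^n)=Q^+(g^n,g^n)-g^n\nu^n$. The frequency $\nu^n$ converges in $L^2_{loc}$ to $\nu=2\pi\int|v-v_*|g_*dv_*$.

The velocity averages of $Q^+(g^n,g^n)$ have the form $\iint g^ng^n_*\tilde\psi(v,v_*)$. Approximating $\tilde\psi$ by sums of products, we see that they converge in $L^1_{loc}$. By (B) and mollification in $v$, $Q^+(g^n,g^n)$ itself converges in $L^1_{loc}$. So $g^n\nu^n$ converges strongly, necessarily to $g\nu$.

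It follows that $g^n\to g$ locally in measure where $\nu>0$. Where $\nu=0$ we have $g=0$, and the same holds because $g^n\ge0$. Equi-integrability and the energy bound give the stated convergence. Fatou's lemma and (C) give the Maxwellian form, and (3.1) follows from (3.2). ∎

### 3.2 Classification

The parameters $n_\pm,u,T$ are so far only measurable, so the classical comparison of coefficients is not available. We replace it by rescaling at large velocities.

**Lemma 3.2.** *The limit in Lemma 3.1 equals $U^\infty(x-ut,v)$ for a travelling state $U^\infty$.*

*Proof.* **Step 1: there is no vacuum.** By bounded convergence, (3.1) holds for $\beta=1_{(0,\infty)}$. The function $1_{\{n_\pm>0\}}$ does not depend on $v$, so it is annihilated by $\partial_t+v\cdot\nabla_x$ for every $v$. It is therefore constant, and it equals one because the mass is positive.

Write $\log F_+=a+b\cdot v-\kappa|v|^2$, with $\kappa>0$. Again by bounded convergence, $\mathcal T_+\Theta(\log F_+)=0$ for every bounded continuous $\Theta$.

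**Step 2: $T$ is constant.** Put $v=\lambda\zeta$. For test functions $\varphi(t,x,\zeta)$,

$$
\int\Theta(\lambda^{-2}\log F_+)\Big[\partial_t\varphi+\lambda\zeta\cdot\nabla_x\varphi+(\lambda^{-1}E+\zeta\times B)\cdot\nabla_\zeta\varphi\Big]\,d\zeta\,dx\,dt=0 .
$$

Divide by $\lambda$ and let $\lambda\to\infty$. We obtain $\zeta\cdot\nabla_x\Theta(-\kappa|\zeta|^2)=0$, and Fourier series in $x$ show that $\kappa=\kappa(t)$.

Next take $\varphi=\varphi(t,|\zeta|)$, for which the second and the magnetic terms vanish. In the limit, $\Theta(-\kappa(t)|\zeta|^2)$ is independent of $t$. So $\kappa$ is constant.

**Step 3: $u=u(t)$.** The function $\Psi=e^{i(a+b\cdot v)/\lambda}=F_+^{i/\lambda}e^{i\kappa|v|^2/\lambda}$ satisfies $\mathcal T_+\Psi=2i\kappa(E\cdot\zeta)\Psi$. The same rescaling gives $\zeta\cdot\nabla_xe^{ib\cdot\zeta}=0$. Hence $b=b(t)$. The energy bound shows that $u(t)$ is bounded.

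**Step 4: the densities.** By dominated convergence, $\mathcal T_\pm\sqrt{F_\pm}=0$. Put $r=\sqrt{n_\pm}\in L^\infty_tL^2_x$ and $\tilde E=E+u\times B$. The first two moments give

$$
\partial_tr+u\cdot\nabla r=0,\qquad \partial_t(ru)+(u\cdot\nabla r)u+2T\nabla r=\pm r\tilde E .
$$

After integration in $x$, we see that $\int r$ is a positive constant and that $u$ is Lipschitz. Thus $2T\nabla r=r(\pm\tilde E-\dot u)$.

For almost every $t$, the gradient of $\log(r+\varepsilon)$ is bounded in $L^2$ uniformly in $\varepsilon$. Since $r>0$, Poincaré's inequality yields $\log r\in H^1$ and

$$
T\nabla\log n_\pm=\pm\tilde E-\dot u .
$$

Add the two equations and integrate in $x$. This gives $\dot u=0$. Hence $n_\pm$ are functions of $x-ut$, the product $n_+n_-=\bar n^2$ is constant, and $\tilde E=\nabla\phi$ with $\phi=\frac T2\log(n_+/n_-)$.

Faraday's law becomes $\partial_tB=\nabla\times(u\times B)=-u\cdot\nabla B$. So $B$ and $E$ are functions of $x-ut$ as well, and Ampère's law gives (2.2). ∎

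*Proof of Theorem 2.1.* By Maxwell's equations and (3.2), the functions $E^n$, $B^n$ and $\beta(F_\pm^n)$ are asymptotically equicontinuous in $t$ as distributions in the other variables. They therefore converge weakly at $t=0$ to the corresponding functions of $U^\infty$.

Since $\beta^2\in\mathcal A$ too, $\beta(F^n_\pm(0))$ converges strongly in $L^2_{loc}$. The entropy and energy bounds then give convergence of $F^n_\pm(0)$ in $L^1(\langle v\rangle dxdv)$. The remaining assertions follow from this and lower semicontinuity. ∎

### 3.3 Relaxation

Let $\square_u=-\Delta+(u\cdot\nabla)^2$, with symbol $q_u(\xi)=|\xi|^2-(u\cdot\xi)^2$. Take the divergence of the first equation in (2.2) and the curl of the second. This gives

$$
\square_u\phi=(|u|^2-1)\rho,\qquad \square_uB=\nabla\rho\times u. \tag{3.3}
$$

*Proof of Theorem 2.2(1).* Every limit point is a travelling state with mass $m$ and momentum $P$. Note that $\rho$ has the sign of $\phi$.

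If $|u|<1$, test the first equation in (3.3) with the truncations of $\phi$. This gives $\nabla\phi=0$, hence $\rho=0$ and $\phi=0$. The second equation gives $B=0$, and so $E=0$.

If $|u|\ge1$, testing Gauss's law with the same truncations gives $\int E\cdot\nabla\phi\le0$. Therefore

$$
u\cdot\Pi=\int E\cdot(E-\nabla\phi)\ge\|E\|_{L^2}^2,\qquad m|u|\ge u\cdot P\ge m|u|^2+\|E\|_{L^2}^2 .
$$

So $E=0$, and (2.2) gives $\phi=0$ and $B=0$.

In both cases the limit is $\frac m2\mathcal M_{u_0,T}$ with zero field. If no kinetic energy escapes, then $T=T_0$. ∎

## 4 The cascade

### 4.1 Entropy constraints

**Lemma 4.1.** *Let $T_0,\gamma>0$. Consider a state with species masses $m/2$, momentum $P$, energy at most $\mathcal E$, and $H\le H(M_0)-\gamma$. Define $u$ and $T$ by $mu=\iint vG$ and $3mT=\iint|v-u|^2G$. Then $\sigma_0:=|u_0|-1>0$, and*

$$
\frac{\gamma T_0}{\sigma_0}\le W\le2m\sigma_0|u_0|,\qquad \frac W{|P|}\le|u-u_0|\le\frac Wm,\qquad 0<T-T_0\le\frac{\sigma_0W}m .
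$$

*Proof.* Gibbs' inequality gives $H\ge H(M_0)-\frac32m\log(T/T_0)$. Combine this with $u=u_0-\Pi/m$ and the energy inequality to get

$$
\gamma T_0\le\tfrac32m(T-T_0)\le u_0\cdot\Pi-W-\frac{|\Pi|^2}{2m}\le\sigma_0|\Pi|-\frac{|\Pi|^2}{2m}.
$$

Thus $\sigma_0>0$, $|\Pi|\le2m\sigma_0$, and $|\Pi|\le W\le|u_0||\Pi|$. All the claims follow. ∎

*Proof of Theorem 2.3.* Apply Lemma 4.1 to $U(t)$. The set of data is open because $H$ is continuous on $\mathcal X$.

Now let $m,u_0,T_0$ be given with $|u_0|>1$. Choose $\xi\in\mathbb Z^3$ whose direction $\hat\xi$ satisfies $u_0\cdot\hat\xi>1$. Take a plane wave of frequency $\xi$, energy $w$ and momentum $w\hat\xi$, together with $F_\pm=\frac m2\mathcal M_{u_1,T_1}$, where

$$
u_1=u_0-\frac wm\hat\xi,\qquad \tfrac32m(T_1-T_0)=w(u_0\cdot\hat\xi-1)-\frac{w^2}{2m}. \tag{4.1}
$$

These data have the prescribed $m,u_0,T_0$. For small $w$ they have $\gamma=\frac32m\log(T_1/T_0)>0$, and they tend to the Maxwellian as $w\to0$. ∎

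### 4.2 Small divisors

Fix $3<\tau_0<\tau<\tau_1$ with $\alpha<s/\tau_1-1/2$. Write $u_\sigma=(1+\sigma)\ell$ and $\lambda=|u_\sigma|^2-1$.

**Lemma 4.2.** *For almost every $\ell\in\mathbb S^2$ there are $c_0>0$ and arbitrarily small $\sigma>0$ such that*

$$
|q_{u_\sigma}(\xi)|\ge c_0|\xi|^{2-\tau},\qquad |q_{u_\sigma}(\xi)-2\lambda|\ge c_0|\xi|^{2-\tau}\qquad(\xi\in\mathbb Z^3\setminus0). \tag{4.2}
$$

*Proof.* By the Borel-Cantelli lemma, almost every $\ell$ satisfies $|\ell\times\xi|^2\ge2c_0|\xi|^{2-\tau_0}$ for some $c_0>0$ and all $\xi\ne0$. Note that $q_{u_\sigma}(\xi)=|\ell\times\xi|^2-\lambda(\ell\cdot\xi)^2$.

Let $\lambda\in[\lambda_0,2\lambda_0]$ with $\lambda_0$ small. If (4.2) fails at $\xi$, then $|\ell\times\xi|^2\le12\lambda_0|\xi|^2$. For such a $\xi$ we have $|\xi|^{\tau_0}\ge c_0/(6\lambda_0)$, and the set of bad $\lambda$ has measure at most $C|\xi|^{-\tau}$.

Project the points of this kind with $|\xi|\le N$ onto $\ell^\perp$. The projections lie in a disc of radius $N\sqrt{12\lambda_0}$. Their mutual distances are at least $C^{-1}N^{1-\tau_0/2}$, by the Diophantine bound applied to differences. So there are at most $C\lambda_0N^{\tau_0}$ of them.

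Summing over dyadic $N\ge C^{-1}\lambda_0^{-1/\tau_0}$, the bad set has measure at most $C\lambda_0\sum N^{\tau_0-\tau}=o(\lambda_0)$. ∎

### 4.3 Proof of Theorem 2.4

Take a small $\sigma$ from Lemma 4.2. Let $\mathcal O_\sigma$ be the open set of data with

$$
|m-2|+|u_0-u_\sigma|+|T_0-1|<\min(\gamma,\sigma/2),\qquad \gamma=H(M_0)-H(U(0)).
$$

By (4.1), its closure contains the required Maxwellian. Lemma 4.1 gives $W(t)\le C\sigma$.

Suppose that $\liminf\|(E,B)(t)\|_{H^s}<\sigma^{-\alpha}$. By Theorem 2.1 and Rellich's theorem there is a travelling state with $\|(E,B)\|_{H^s}\le\sigma^{-\alpha}$ to which Lemma 4.1 applies. For this state,

$$
\gamma\le W\le C\sigma,\qquad |u-u_\sigma|+|T-1|+|m-2|\le CW. \tag{4.3}
$$

We show that this is impossible. Put $N=W^{-1/\tau_1}$. Below, $o(\cdot)$ refers to $\sigma\to0$ and is uniform over such states.

*High frequencies.* Since $\sigma^{-\alpha}\le CW^{-\alpha}$, the part of $(E,B)$ with $|\xi|>N$ has $L^2$ norm at most

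$$
N^{-s}\sigma^{-\alpha}=o(W^{1/2}).
$$

*The nonlinear term.* We have $\nabla\phi=E+u\times B$, and $\phi$ vanishes somewhere because $\int\rho=0$. Splitting the Fourier series at $N$ gives

$$
\|\phi\|_{L^\infty}\le CN^{1/2}W^{1/2}+CN^{1/2-s}\sigma^{-\alpha}\le C(NW)^{1/2}=o(1).
$$

Write $\rho=(m/T)\phi+\rho'$. Since $m=2\bar n\int\cosh(\phi/T)$,

$$
\|\nabla\rho'\|_{L^2}\le C\|\phi\|_{L^\infty}^2\|\nabla\phi\|_{L^2}\le CNW^{3/2}.
$$

*Low frequencies.* Put $\mu=(|u|^2-1)m/T$. By (4.3), $q_u$ and $q_u-\mu$ differ from the two quantities in (4.2) by at most $CW|\xi|^2$. Since $WN^\tau=o(1)$, both have modulus at least $\frac{c_0}2|\xi|^{2-\tau}$ for $0<|\xi|\le N$. For these $\xi$, (3.3) gives

$$
\hat\phi=\frac{(|u|^2-1)\hat\rho'}{q_u-\mu},\qquad \hat B=\frac{i(\xi\times u)\hat\rho'}{q_u-\mu}.
$$

The zero modes of $B$ and $E$ vanish. So the part of $(E,B)$ with $|\xi|\le N$ has norm at most

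$$
CN^{\tau-2}\|\nabla\rho'\|_{L^2}\le CN^{\tau-1}W^{3/2}=o(W^{1/2}).
$$

Altogether $\sqrt{2W}=o(\sqrt W)$, which contradicts $W>0$ when $\sigma$ is small. ∎

## 5 Convergence rates

### 5.1 Transverse travelling states

In the transverse class we write $B=\nabla\times(Ae_3)$, so that $\Pi=\int E_3\nabla A$. A transverse travelling state has $\phi=0$, $u\in\mathbb R^2$, $F_\pm=\frac m2\mathcal M_{u,T}$, $E_3=u\cdot\nabla A$ and $\square_uB=0$.

Call a unit vector $\ell$ *resonant* if it is parallel to a vector of $\mathbb Z^2$ and $u\cdot\ell=1$. There are at most two resonant vectors, and they are linearly independent. Let $B_\ell$ be the part of $B$ with frequencies in $\mathbb R\ell$, and call $\ell$ *active* if $W_\ell:=\|B_\ell\|_{L^2}^2>0$. Then

$$
m(u_0-u)=\sum_\ell W_\ell\,\ell,\qquad W=u\cdot\Pi,\qquad \tfrac32mT=\mathcal E-u\cdot P+\tfrac m2|u|^2. \tag{5.1}
$$

Let $V$ be the span of the active vectors. By (5.1), $u$ is the orthogonal projection of $u_0$ onto $\{u:u\cdot\ell=1\text{ for all active }\ell\}$. Thus *for given $(m,P,\mathcal E)$ only countably many pairs $(u,T)$ occur.*

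**Lemma 5.1.** *Almost every $u_0\in\mathbb R^2$ with $|u_0|>1$ is "good" in the following sense. For every transverse travelling state with $P/m=u_0$, we have $|u|>1$, every resonant vector is active, and for some $c_0>0$,*

$$
|q_u(\xi)|\ge c_0|\xi|^{-6}\quad\text{whenever }\xi\in\mathbb Z^2,\ q_u(\xi)\ne0. \tag{5.2}
$$

*Proof.* There are countably many possible active sets, so we may fix one.

Suppose $\dim V\le1$. For $\xi\notin V$, $u\cdot\xi$ is an affine function of $u_0$ whose gradient is bounded away from zero, because $V$ is rational. The Borel-Cantelli lemma gives $\big||\xi|-|u\cdot\xi|\big|\ge c_0|\xi|^{-3}$ for almost every $u_0$. For $\xi\in V$ we have $q_u(\xi)=0$. Moreover $|u|>1$ unless $u_0\in V$.

Suppose $\dim V=2$. Then $|u|>1$, and the coordinates of $u$ lie in a number field of degree at most four. A fixed integer multiple of $q_u(\xi)$ is an algebraic integer whose conjugates are $O(|\xi|^2)$. If it is nonzero, its norm has modulus at least one, which gives (5.2). ∎

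### 5.2 A Łojasiewicz inequality

Fix $(m,P,\mathcal E)$, and consider states with these conserved quantities in one of two cases.

* **(S)** $|u_0|<1$ and $(u_*,T_*)=(u_0,T_0)$.
* **(T)** The states are transverse, $u_0$ is good, and $(u_*,T_*)$ belongs to a transverse travelling state with these conserved quantities.

Put $M_*=\frac m2\mathcal M_{u_*,T_*}$, $c=v-u_*$ and $\tilde E=E+u_*\times B$. Let $B^\circ$ be the part of $B$ with $q_{u_*}(\xi)=0$; it vanishes in case (S). Define

$$
d(U)=\sum_\pm\|F_\pm-M_*\|_{L^1}+\|\tilde E\|_{L^2}+\|B-B^\circ\|_{L^2},
$$

$$
\mathcal Q(E,B)=W-u_*\cdot\Pi=\tfrac12\big(\|\tilde E\|_{L^2}^2+\|B\|_{L^2}^2-\|u_*\times B\|_{L^2}^2\big).
$$

For transverse fields, $\|B\|^2_{L^2}-\|u_*\times B\|^2_{L^2}=\sum q_{u_*}(\xi)|\hat B|^2/|\xi|^2$. Hence in both cases

$$
|\mathcal Q(E,B)|\le C\big(\|\tilde E\|_{L^2}^2+\|B-B^\circ\|_{L^2}^2\big). \tag{5.3}
$$

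The conservation laws and (5.1) give

$$
\tfrac12\iint|c|^2(G-2M_*)=-\mathcal Q, \tag{5.4}
$$

$$
\mathcal L:=T_*\big(H(U)-H(M_*)\big)=T_*\sum_\pm\iint\Big(F_\pm\log\frac{F_\pm}{M_*}-F_\pm+M_*\Big)+\mathcal Q. \tag{5.5}
$$

We recall the coercivity of the linearized two-species collision operator [16]. Acting on $h$, where $F_\pm=M_*+\sqrt{M_*}h_\pm$, it is nonpositive, with null space $\{\sqrt{M_*}(a_\pm+z\cdot c+\vartheta|c|^2)\}$. If $\mathsf P$ is the projection onto this space, its Dirichlet form controls $\|(I-\mathsf P)h\|_\nu^2$, where $\|h\|_\nu=\|\langle v\rangle^{1/2}h\|_{L^2_v}$.

**Lemma 5.2.** *For each $\theta\in(0,1)$ there is $k=k(\theta)$ such that, in either case and for each $R$, there are $\eta,C>0$ with the following property. Let $U$ be a solution on $I=[t,t+1]$ with $\|U\|_k\le R$ and $\epsilon:=\sup_Id(U)\le\eta$. Put $\delta^2=\int_I\int\mathsf d$. Then*

$$
\epsilon\le C\delta^\theta,\qquad \mathcal L(t+1)\le C\delta^{2\theta}.
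$$

*Proof.* Write $f=O(Y^{a-})$ if, for every $j$ and every $a'<a$, the derivatives of $f$ of order at most $j$ in all variables, weighted by $\langle v\rangle^j$, are bounded by $CY^{a'}$ once $k$ is large enough. Time derivatives of $U$ are controlled by the equation. So, by interpolation, an $L^1$ bound $CY$ implies the bound $O(Y^{1-})$ for the smooth functions below. Only finitely many such steps occur. Put $X=\delta+\epsilon^2$.

**Step 1: the microscopic part.** Fix a point of $I\times\mathbb T^3$, and let $h_\pm=\sqrt{F_\pm}-\sqrt{M_*}$. Expand the difference in (2.1) in powers of $h$. The linear part produces a multiple of the Dirichlet form, and the quadratic part is $h_i'h_{j*}'-h_ih_{j*}$. Therefore

$$
\|(I-\mathsf P)h\|_\nu\le C\mathsf d^{1/2}+C\|h\|_\nu^2 .
$$

Since $h_\pm^2\le|F_\pm-M_*|$, the norm $\|h\|_\nu$ is small. The moment bounds give $\int h^2\langle v\rangle^2\le C\|h\|_\nu^{2-}$. Taking moments of $F_\pm-M_*=2\sqrt{M_*}h_\pm+h_\pm^2$, we find $\|\mathsf Ph\|_\nu\le C\epsilon^{1-}+C\|h\|_\nu^{2-}$. Absorbing the small terms yields

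$$
\|h\|_\nu\le C\mathsf d^{1/2}+C\epsilon^{1-},\qquad \|(I-\mathsf P)h\|_\nu+\int h^2\langle v\rangle^2dv\le C\mathsf d^{1/2}+C\epsilon^{2-}. \tag{5.6}
$$

Define $a_\pm,z,\vartheta$ by matching the two densities, the total momentum and the total energy in

$$
F_\pm=M_*\big(1+a_\pm+T_*^{-1}z\cdot c+\vartheta(|c|^2-3T_*)\big)+O(X^{1-}).
$$

The bound on the remainder follows from (5.6). The coefficients are $O(\epsilon^{1-})$.

**Step 2: the macroscopic part.** Write $\approx$ for equality up to $O(X^{1-})$, and put $D=\partial_t+u_*\cdot\nabla$. By the Cauchy-Schwarz inequality, the collision term has $L^1$ norm at most $C\delta$, so it is $\approx0$. Also $\tilde E=O(\epsilon^{1-})$. Inserting the expansion in (1.1) gives

$$
(D+c\cdot\nabla)\big(a_\pm+T_*^{-1}z\cdot c+\vartheta(|c|^2-3T_*)\big)\mp T_*^{-1}c\cdot(\tilde E+z\times B)\approx0,
$$

in the sense that each coefficient of this polynomial in $c$ is $\approx0$.

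The cubic terms give $\nabla\vartheta\approx0$. By (5.3), (5.4) and $\int a_\pm=0$, it follows that $\vartheta\approx0$. The quadratic terms and Korn's inequality on the torus then give $\nabla z\approx0$. The remaining terms are

$$
Da_\pm\approx0,\qquad \partial_tz+T_*\nabla a_\pm\approx\pm(\tilde E+z\times B).
$$

Add the last two equations and average in $x$. This gives $\partial_tz\approx0$, and then $a_++a_-\approx0$. We may therefore replace $z$ by a constant.

Put $u=u_*+z$ and $\phi=\frac{T_*}2(a_+-a_-)$. Then

$$
\rho=m\phi/T_*,\qquad J\approx\rho u,\qquad E+u\times B\approx\nabla\phi,\qquad(\partial_t+u\cdot\nabla)\phi\approx0 .
$$

Faraday's law gives $(\partial_t+u\cdot\nabla)B\approx0$, and hence the same for $E$. The computation leading to (3.3), together with momentum conservation, now gives

$$
\square_u\phi\approx(|u|^2-1)\frac m{T_*}\phi,\qquad \square_uB\approx\nabla\rho\times u,\qquad m(u_0-u)\approx\Pi. \tag{5.7}
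$$

**Step 3: the field.** In case (S), $|u|$ stays below one and the equations (5.7) are coercive. We get in turn $\phi\approx0$, $B\approx0$, $E\approx0$ and $z\approx0$.

In case (T), $\phi=0$. Both $z$ and $B-B^\circ$ are $O(\epsilon^{1-})$, so $\square_{u_*}(B-B^\circ)\approx0$. By (5.2), $B\approx B^\circ$. The formula $\Pi=\int E_3\nabla A$ then shows that $\Pi$ lies in $V$ up to $O(X^{1-})$. Since $u_0-u_*\in V$, the same is true of $z$, by (5.7).

Let $W_\ell>0$ be the numbers in (5.1) for the reference state. Then

$$
\sum_\ell\|B_\ell\|_{L^2}^2\,\ell=\Pi+O(\epsilon^{1-})=\sum_\ell W_\ell\,\ell+O(\epsilon^{1-}).
$$

By linear independence, $\|B_\ell\|_{L^2}^2\ge W_\ell/2$ when $\eta$ is small. On $\mathbb R\ell$ we have $q_u(\xi)=-|\xi|^2(z\cdot\ell)(2+z\cdot\ell)$. Hence (5.7) gives $z\cdot\ell\approx0$ for each active $\ell$, and so $z\approx0$.

**Step 4: conclusion.** In both cases we have shown that $\epsilon\le C(\delta+\epsilon^2)^{1-}$. For small $\eta$ this gives $\epsilon\le C\delta^{1-}$.

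Since $F_\pm\le R$, the integrand in (5.5) is at most $Ch_\pm^2\langle v\rangle^2$. By (5.3), the first bound in (5.6), and Hölder's inequality, $\int_I\mathcal L\le C\delta^{2-}$. Finally, $\mathcal L$ is nonincreasing. ∎

**Lemma 5.3.** *In the setting of Lemma 5.2 there is $\eta'>0$ with the following property. Suppose a global solution satisfies $\|U\|_k\le R$ and $\mathcal L\ge0$ at all times. If $\mathcal L(t_1)<\eta'$ and $\sup_{[t_1,t_1+1]}d<\eta$, then*

$$
d(U(t))\le C(1+t-t_1)^{-\theta^2/(2-2\theta)},\qquad t\ge t_1 .
$$

*Proof.* For $t\ge t_1$ we have $T_*\delta^2\le\mathcal L(t)-\mathcal L(t+1)\le\eta'$. If $\eta'$ is small, Lemma 5.2 improves $\epsilon\le\eta$ to $\epsilon\le\eta/2$. By continuity, $\epsilon\le\eta$ for all $t\ge t_1$. Consequently

$$
\mathcal L(t+1)\le C\big(\mathcal L(t)-\mathcal L(t+1)\big)^\theta .
$$

This recursion gives $\mathcal L(t)\le C(1+t-t_1)^{-\theta/(1-\theta)}$, and $d\le C\mathcal L^{\theta/2}$. ∎

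*Proof of Theorem 2.2(2).* By part (1) and the uniform bounds, $d(U(t))\to0$ and $\mathcal L(t)$ decreases to zero, in case (S). Apply Lemma 5.3 with $\theta$ close to one, and interpolate. ∎

## 6 Generic unboundedness

### 6.1 The equation for differences

We use the weighted quantities

$$
\langle g,h\rangle_p=\sum_\pm\int g_\pm h_\pm\langle c\rangle^{2p},\qquad |g|_p^2=\langle g,g\rangle_p,\qquad [g]_p=\big||c|^{1/2}g\big|_p .
$$

The integral is over $v$ in Lemma 6.1, and over $(x,v)$ afterwards. The derivative of the collision term at $f=(f_+,f_-)$ is

$$
(\mathcal C_fg)_\pm=Q(g_\pm,f_++f_-)+Q(f_\pm,g_++g_-)=-\nu_fg_\pm+(\mathcal K_fg)_\pm,
$$

where $\nu_f=2\pi\int|v-v_*|(f_++f_-)(v_*)\,dv_*$. Put $m_f=\int(|f_+|+|f_-|)\,dv$.

**Lemma 6.1.** *There is an absolute integer $p\ge3$ such that, with $k_0=p+10$,*

$$
\big\langle|\mathcal K_fg|,|h|\big\rangle_p\le m_f[g]_p[h]_p+C\|f\|_{k_0}|g|_p|h|_p .
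$$

*Proof.* By translation in $v$ we may take $c=v$. The term $-f_\pm\nu_g$ contributes only to the last summand. For hard spheres $Q^+(f,g)=Q^+(g,f)$, so it suffices to estimate

$$
\iiint|v-v_*|\,|g(v)|\,|f(v_*)|\,|h(v')|\,\langle v'\rangle^{2p}\,d\varsigma\,dv_*dv,\qquad v'=\frac{v+v_*}2+\frac{|v-v_*|}2\varsigma,\quad\varsigma\in\mathbb S^2 .
$$

Let $\chi=|v'-v_*|/|v-v_*|$, whose distribution on the sphere is $8\pi\chi\,d\chi$ on $[0,1]$. We have $\langle v'\rangle\le\chi\langle v\rangle+3\langle v_*\rangle$. Use $(a+b)^{p-1/2}\le2a^{p-1/2}+C_pb^{p-1/2}$, and treat $|v'|\le1$ separately. This gives

$$
|v-v_*|\langle v'\rangle^p\le4\chi^{p-1/2}|v|^{1/2}\langle v\rangle^p|v'|^{1/2}+C_p\langle v\rangle^p\langle v_*\rangle^{p+1}.
$$

For fixed $v_*$, the change of variables of [1] reads $\iint b(\chi)\varphi(v')\,d\varsigma\,dv=\int b\chi^{-3}d\varsigma\int\varphi$. With the Cauchy-Schwarz inequality it yields

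$$
\iint b(\chi)|\varphi_1(v)||\varphi_2(v')|\,d\varsigma\,dv\le8\pi\int_0^1b(\chi)\chi^{-1/2}d\chi\ \|\varphi_1\|_{L^2}\|\varphi_2\|_{L^2}.
$$

The integral equals $1/p$ for $b=\chi^{p-1/2}$, and it is finite for $b=1$. Now take $p$ large. ∎

Let $(g,e,b)$ be a constant multiple of the difference of two solutions, and let $\bar U$ be their midpoint. Since (1.1) is quadratic,

$$
\bar{\mathcal T}_\pm g_\pm\pm(e+v\times b)\cdot\nabla_v\bar F_\pm=(\mathcal C_{\bar F}g)_\pm, \tag{6.1}
$$

and $(e,b)$ solves Maxwell's equations with the sources of $g$.

For $f\ge0$ we have $\nu_f\ge2\pi m_f|c|-C\|f\|_{k_0}$. So Lemma 6.1 gives $\langle\mathcal C_fg,g\rangle_p\le C|g|_p^2$, and therefore

$$
\frac d{dt}\big(|g|_p^2+\|(e,b)\|_{L^2}^2\big)\le C\big(|g|_p^2+\|(e,b)\|_{L^2}^2\big). \tag{6.2}
$$

In particular, solutions are unique. The next lemma says that on a fixed time interval the plasma is transparent to high frequencies.

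**Lemma 6.2.** *Let $U^n$ and $U$ be solutions on $[0,t_0]$, bounded in $\|\cdot\|_{k_0+1}$, and let $\epsilon_n\to0$. Put $(g^n,e^n,b^n)=(U^n-U)/\epsilon_n$. Let $(e^n_0,b^n_0)$ be solutions of the vacuum Maxwell equations that tend weakly to zero in $L^2$. Define*

$$
Y_n(t)=|g^n|_p^2+\|(e^n-e_0^n,\,b^n-b_0^n)\|_{L^2}^2 .
$$

*If $Y_n(0)\to0$, then $Y_n(t_0)\to0$.*

*Proof.* By (6.2), $(g^n,e^n,b^n)$ is bounded, so $U^n\to U$ in $\|\cdot\|_{k_0}$ by interpolation. The same energy estimate gives

$$
Y_n(t)\le Y_n(0)+C\int_0^tY_n+2\Big|\int_0^t\big\langle\pm(e^n_0+v\times b^n_0)\cdot\nabla_v\bar F^n,\,g^n\big\rangle_p\Big|.
$$

The last term pairs $(e_0^n,b_0^n)$ with velocity averages of $g^n$. The weights in these averages converge, are continuous, and decay in $v$, so they can be approximated by finite sums $\sum\varphi_i(t,x)\psi_i(v)$. By (6.1) and (A), the averages are precompact in $L^2_{t,x}$. Hence the last term tends to zero, and Gronwall's lemma concludes the proof. ∎

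### 6.2 Persistence of negative energy

From now on we are in case (T).

**Lemma 6.3.** *Let $C_1,\kappa>0$. There are $L,\iota_0>0$ with the following property. Suppose that $t_0\ge t_1+L$, and that two transverse solutions both satisfy*

$$
\|F_\pm-M_*\|_{k_0}+\|\tilde E\|_{L^\infty}\le\varepsilon(t):=C_1(t-t_1)^{-3},\qquad t\ge t_0 .
$$

*Suppose that a multiple $(g,e,b)$ of their difference satisfies, at time $t_0$,*

$$
|g|_p\le\iota_0,\qquad\|(e,b)\|_{L^2}\le2,\qquad\mathcal Q(e,b)\le-\kappa .
$$

*Then $\mathcal Q(e,b)\le-\kappa/2$ for all $t\ge t_0$.*

*Proof.* Write $\bar F=M_*+r$ and $\tilde e=e+u_*\times b$. Let $\mathcal C=-\nu+\mathcal K$ be the operator at $f=(M_*,M_*)$. Decompose $g=g^1+g^2$, with $g^1(t_0)=g(t_0)$ and $g^2(t_0)=0$, by solving successively

$$
\begin{aligned}
\bar{\mathcal T}g^1&=-\nu g^1+1_{|c|>\Lambda}\mathcal Kg^1+\mathcal C_rg\mp(e+v\times b)\cdot\nabla_vr,\\
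\bar{\mathcal T}g^2&=\mathcal Cg^2+1_{|c|\le\Lambda}\mathcal Kg^1\pm T_*^{-1}(\tilde e\cdot c)M_* .
\end{aligned}
$$

The estimates below show that these linear equations are solvable, with $g^1$ in the norm $|\cdot|_p$ and $g^2$ in $L^2(M_*^{-1})$. Their sum is $g$, by (6.1) and uniqueness for the linear equation. Put

$$
y^2=T_*\|g^2\|_{L^2(M_*^{-1})}^2+\|(e,b)\|_{L^2}^2,\qquad Z=|g^1|_{p+1/2},\qquad \mathsf D=-T_*(\mathcal Cg^2,g^2)_{L^2(M_*^{-1})}.
$$

The force is $\bar E+u_*\times\bar B+c\times\bar B$. Its last part annihilates functions of $|c|$, so the weights produce only terms of size $\varepsilon$.

*The estimate for $g^1$.* We have $\nu\ge\pi m|c|+\nu_0$ for some $\nu_0>0$. Also $|h|_p\le\Lambda^{-1/2}[h]_p$ when $h$ is supported in $|c|>\Lambda$. Take $\Lambda$ and then $L$ large. Lemma 6.1 and $|g|_{p+1/2}\le Z+Cy$ give, for some $\mu_1>0$,

$$
\frac d{dt}|g^1|_p^2+\mu_1Z^2\le C\varepsilon^2y^2. \tag{6.3}
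$$

*The estimate for $g^2$.* By coercivity, the weight term is at most $C\varepsilon(\mathsf D+y^2)$. The term with $\mathcal Kg^1$ is at most $CZy$.

Since $g$ carries no charge, its current is $J^1+J^2$, where $J^i=\int c\,(g^i_+-g^i_-)\,dv$. We have $\|J^1\|_{L^2}\le CZ$. We also have $\|J^2\|_{L^2}\le C\mathsf D^{1/2}$, because $J^2$ vanishes on the null space. Maxwell's equations give

$$
\frac d{dt}\mathcal Q(e,b)=-\int\tilde e\cdot(J^1+J^2),\qquad \frac12\frac d{dt}\|(e,b)\|_{L^2}^2=-\int e\cdot(J^1+J^2).
$$

The last term in the equation for $g^2$ contributes $\int\tilde e\cdot J^2$ to the derivative of $\frac{T_*}2\|g^2\|^2_{L^2(M_*^{-1})}$. It therefore cancels in

$$
\Phi=\tfrac{T_*}2\|g^2\|_{L^2(M_*^{-1})}^2+\mathcal Q(e,b),
$$

and we obtain

$$
\dot\Phi+\tfrac12\mathsf D\le C(\varepsilon y+Z)y,\qquad \dot y\le C(\mathsf D^{1/2}+\varepsilon y+Z). \tag{6.4}
$$

*Closing the estimates.* Fix $t_2>t_0$, let $s=1+t-t_0$, and put

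$$
S=\int_{t_0}^{t_2}\mathsf D,\qquad \mathsf A=\sup_{[t_0,t_2]}s^{-1/2}y,\qquad \iota=\iota_0+\int_{t_0}^\infty s\varepsilon+\Big(\int_{t_0}^\infty s^4\varepsilon^2\Big)^{1/2}.
$$

The number $\iota$ tends to zero as $\iota_0\to0$ and $L\to\infty$. Multiply (6.3) by $(s+6/\mu_1)^3$ and integrate. This gives $\int_{t_0}^{t_2}s^3Z^2\le C\iota^2(1+\mathsf A)^2$, and hence

$$
\int_{t_0}^{t_2}s^{1/2}(\varepsilon y+Z)\le C\iota(1+\mathsf A).
$$

For small $\iota$, the second inequality in (6.4) then yields $\mathsf A\le C(1+S^{1/2})$. The first yields

$$
\Phi(t_2)+\tfrac12S\le-\kappa+C\iota(1+S).
$$

The constants do not depend on $t_2$. So for small $\iota$ we have $\mathcal Q(e,b)\le\Phi\le-\kappa/2$ at time $t_2$. ∎

### 6.3 Proof of Theorem 2.5

Take $\theta=9/10$ in Lemma 5.3, for which the decay exponent exceeds $4$. Choose $k>k_0+1$ so large that this lemma applies, and that interpolation turns its conclusion into the $t^{-3}$ bound of Lemma 6.3.

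The transverse data with $|P|>m$ form an open subset of a closed subset of a Fréchet space, hence a Baire space. Let $\mathcal B_R$ be the set of such data that have a global solution with $\sup_t\|U\|_k\le R$. By the Arzelà-Ascoli theorem and uniqueness, $\mathcal B_R$ is closed, and on $\mathcal B_R$ the solution depends continuously on the data in $\|\cdot\|_{k-1}$, locally uniformly in time. It suffices to show that $\mathcal B_R$ has empty interior. Suppose it contains a nonempty open set $\mathcal O$.

**Step 1: reduction to a fiber.** On a ball where $F_+>0$ we may add to $F_+$ a small function $\varphi(x_1,x_2)\psi(v)$ with $\int\psi=0$, and add its reflection to $F_-$. This changes $(P_1,P_2,\mathcal E)$ by any prescribed small amount, while preserving $m$, the constraints and positivity.

Hence $\mathcal O$ contains a datum with good $u_0$. Let $\mathcal F$ be the set of data in $\mathcal O$ with the same $(m,P,\mathcal E)$ as this datum. It is again a Baire space.

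For data in $\mathcal F$, the limit set of the solution is compact and connected. By Theorem 2.1 it consists of transverse travelling states with these conserved quantities. Only countably many $(u,T)$ are possible, so the pair is constant on the limit set, say $(u_*,T_*)$. Thus $d(U(t))\to0$, and

$$
H_\infty:=\inf_tH(U(t))=H(M_*)
$$

takes countably many values on $\mathcal F$.

Each set $\{H_\infty\ge h\}$ is closed. If every level set $\{H_\infty=h\}$ lay in the boundary of $\{H_\infty\ge h\}$, then $\mathcal F$ would be meagre in itself. So there is $U_0\in\mathcal F$ such that all nearby data in $\mathcal F$ have $H_\infty\ge H_\infty(U_0)$. Use the pair $(u_*,T_*)$ of $U_0$ from now on. Then all these nearby solutions satisfy $\mathcal L\ge0$ at all times.

**Step 2: a wave of negative energy.** Since $|u_*|>1$, there is $\xi\in\mathbb Z^2$ with $u_*\cdot\xi/|\xi|=1+2\kappa$, where $\kappa>0$. Consider the vacuum waves

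$$
A^n=\frac{\sqrt2}{n|\xi|}\cos\big(n\xi\cdot x-n|\xi|t\big),\qquad e_0^n=-\partial_tA^n\,e_3,\qquad b_0^n=\nabla\times(A^ne_3).
$$

They tend weakly to zero, and they have $W=1$ and $\mathcal Q=-2\kappa$ at all times.

Add $\epsilon_n(e_0^n,b_0^n)|_{t=0}$ to the field of $U_0$, where $\epsilon_n=\exp(-n)$. This changes $P$ and $\mathcal E$ by $o(\epsilon_n)$. Restore their values by a correction of $F_\pm$ of size $o(\epsilon_n)$, as in Step 1. We obtain data $U_0^n\in\mathcal F$ with $U_0^n\to U_0$.

**Step 3: contradiction.** Choose $t_1$ so large that the solution $U$ with datum $U_0$ satisfies the hypotheses of Lemma 5.3. By continuity, so does $U^n$ for large $n$. Thus $U$ and $U^n$ satisfy the decay hypothesis of Lemma 6.3, with $C_1$ independent of $n$, and $d(U^n(t))\to0$ as $t\to\infty$.

Fix $t_0=t_1+L$. By Lemma 6.2, for $n$ large the difference $(g,e,b)=(U^n-U)/\epsilon_n$ satisfies the hypotheses of Lemma 6.3 at time $t_0$. Hence $\mathcal Q(e,b)\le-\kappa/2$ for all $t\ge t_0$.

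On the other hand, for this fixed $n$, (5.3) gives

$$
|\mathcal Q(e,b)(t)|\le C\epsilon_n^{-2}\big(d(U^n(t))+d(U(t))\big)^2\longrightarrow0\qquad(t\to\infty).
$$

This contradiction completes the proof. ∎
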